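\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\Sc}{\mathcal S}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Beurling-type theorem for analytic multipliers]
{The Beurling-type theorem for analytic multipliers of weighted Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, by a maximum principle on the unit circle, the inner functions $\phi$ for which the Beurling-type theorem holds for $M_\phi$ on $A^2_\alpha(\D)$. We deduce that for $\alpha>1$ the theorem fails for every nonconstant bounded symbol, and that for every finite Blaschke product $B$ and all large $k$ it holds for $M_B^k$ exactly when $-1<\alpha\le1$. On the unweighted Bergman space it holds for the symbol $(z^k-a)/(1-\bar az^k)$ exactly when $(k-1)|a|\le1$.
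\end{abstract}

\maketitle

\section{Introduction}

For a bounded operator $T$ on a Hilbert space, let $[\E]_T$ be the smallest closed $T$-invariant subspace containing a set $\E$. A closed invariant subspace $\M$ has the \emph{wandering subspace property} if
\[
\M=[\M\ominus T\M]_T .
\]
When every such $\M$ has this property, we say that the \emph{Beurling-type theorem} holds for $T$.

Let $dA$ and $dm$ be normalized area measure on the disk $\D$ and normalized arc length on the circle $\T$. For $\alpha>-1$ put $dA_\alpha=(\alpha+1)(1-|z|^2)^\alpha dA$, and let $A^2_\alpha=\Hol(\D)\cap L^2(dA_\alpha)$, with norm $\|\cdot\|_\alpha$. For $\phi\in H^\infty$, let $M_\phi$ be multiplication by $\phi$ on $A^2_\alpha$.

The Beurling-type theorem for $M_z$ is due to Aleman, Richter and Sundberg \cite{ARS} for $\alpha=0$, and to Shimorin \cite{Sh} for $-1<\alpha\le1$. Its failure was proved by Hedenmalm and Perdomo \cite{HP} above a threshold close to $1.04$, and by Lin, Xu and Yu \cite{LXY} for all $\alpha>1$. Xu and Yu \cite{XY} then showed that each power $M_z^k$ satisfies the theorem precisely when $-1<\alpha\le1$.

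We ask how much of this depends on the symbol being a monomial. Our main result shows that the exponent $1$ is an obstruction for all symbols, and that it is attained by the high powers of every finite Blaschke product.

\begin{thm}\label{main}
\textup{(a)} If $\alpha>1$, the Beurling-type theorem fails for $M_\phi$ on $A^2_\alpha$ for every nonconstant $\phi\in H^\infty$.

\textup{(b)} For every nonconstant finite Blaschke product $B$ there is $k_0=k_0(B)$ such that, for each $k\ge k_0$, the Beurling-type theorem holds for $M_B^k$ on $A^2_\alpha$ if and only if $-1<\alpha\le1$. If the zeros of $B$ lie in a closed pseudohyperbolic disk of radius $2-\sqrt3$, one can take $k_0=1$, whatever the degree.
\end{thm}

The case $B=z$ is the main theorem of \cite{XY}, which we do not use. Part (b) does not reduce to that case by unitary equivalence, since a finite Blaschke multiplier is unitarily equivalent to a power of $M_z$ only if its zeros coincide \cite{Po}.

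Theorem~\ref{main} follows from an exact criterion. Write $P(w,\eta)=(1-|w|^2)/|\eta-w|^2$. Given an analytic map $\phi:\D\to\D$ and $f\in H^\infty$, put
\[
\Lambda_f(\eta)=\int_\D P(\phi(z),\eta)\,|f(z)|^2\,dA_\alpha(z),\qquad \eta\in\T .
\]
We say that $f$ \emph{peaks} at $\zeta\in\T$ if, for some $\varepsilon>0$,
\[
\Lambda_f(\eta)\le\Lambda_f(\zeta)-\varepsilon|\eta-\zeta|^2\qquad\text{for all }\eta\in\T .
\]

\begin{thm}\label{crit}
For $\alpha>-1$ and a nonconstant inner function $\phi$, the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] The Beurling-type theorem holds for $M_\phi$ on $A^2_\alpha$.
\item[\textup{(ii)}] $[F]_{M_\phi}$ has the wandering subspace property for every $F\in H^\infty$.
\item[\textup{(iii)}] For every $\zeta\in\T$, no function in $(\zeta-\phi)^2H^\infty$ peaks at $\zeta$.
\end{enumerate}
\end{thm}

General symbols were studied on $H^2$ by Khavinson, Lance and Stessin \cite{KLS}, and on $A^2_0$ by Carswell, Duren and Stessin \cite{CDS}. The latter showed that the symbol must be essentially inner, and that some infinite Blaschke products fail. Finite Blaschke products were considered by Carswell and Weir \cite{CW}. Gallardo-Guti\'errez, Partington and Seco \cite{GPS} proved positive results for them after an equivalent renorming. For the original norm, Xu and Yu \cite{XY} found counterexamples for each $\alpha$ in the family
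\[
B_{k,a}(z)=\frac{z^k-a}{1-\bar az^k},\qquad a\in\D .
\]
We determine the exact threshold in this family for $\alpha=0$, and the order of the degree at which counterexamples begin as $\alpha\to-1$.

\begin{thm}\label{sharp}
\textup{(a)} The Beurling-type theorem holds for $M_{B_{k,a}}$ on $A^2_0$ if and only if $(k-1)|a|\le1$.

\textup{(b)} It holds on $A^2_\alpha$ for all Blaschke products of degree two if and only if $-1<\alpha\le0$.

\textup{(c)} There are absolute constants $c,C>0$ such that it holds on $A^2_\alpha$ for all Blaschke products of degree $n$ when $(\alpha+1)\log(2n)\le c$, and fails for one of them when $(\alpha+1)\log(2n)\ge C$.
\end{thm}

Section~\ref{s2} proves Theorem~\ref{crit}. Sections~\ref{s3} and~\ref{s4} treat the positive and negative ranges in Theorem~\ref{main}. Section~\ref{s5} proves Theorem~\ref{sharp}.

\section{The criterion: a maximum principle on the circle}\label{s2}

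In this section $\phi:\D\to\D$ is analytic and nonconstant, and $T=M_\phi$. By dominated convergence, $T^n\to0$ strongly, and every closed $T$-invariant subspace is invariant under multiplication by $u(\phi)$, $u\in H^\infty$. Recall that $M_\phi$ is unitarily equivalent to $M_{\phi\circ\varphi_a}$, where $\varphi_a(z)=(a-z)/(1-\bar az)$.

We use the following theorem; see \cite{GK} and \cite[Chapter IX]{SNF}.

\begin{thm}[Sz.-Nagy--Foias, Gohberg--Krein]\label{GK}
Let $A$ be a Hilbert space contraction such that $A-\lambda$ is invertible and $\|(A-\lambda)^{-1}\|\le C/(1-|\lambda|)$ for all $\lambda\in\D$. Then $A$ is similar to a unitary operator.
\end{thm}

Let $\CC=\{h\in\Hol(\D):\re h\ge0\}$. For $\eta\in\T$ and $\lambda\in\overline\D$ put
\[
h_\eta(w)=\frac{\eta+w}{\eta-w},\quad \kappa(w)=\frac w{(1-w)^2},\quad
c_\lambda(w)=w\,\overline{(w-\lambda)(1-\bar\lambda w)} .
\]
Then $c_\lambda=|w-\lambda|^2$ on $\T$, and
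\begin{equation}\label{c}
\begin{aligned}
\im c_\lambda(w)&=-(1-|w|^2)\im(\bar\lambda w),\\
c_\zeta(w)&=-\kappa(\bar\zeta w)|1-\bar\zeta w|^4\qquad(\zeta\in\T).
\end{aligned}
\end{equation}
For $g\in H^\infty$ and $h\in\CC$ define
\[
L_{\lambda,g}(h)=\int_\D\re\bigl[h(\phi)c_\lambda(\phi)\bigr]|g|^2dA_\alpha,
\]
and set $R_{\lambda,g}(\eta)=L_{\lambda,g}(h_\eta)$ and $I_{\lambda,g}=L_{\lambda,g}(i)$.

By \eqref{c} and the Herglotz formula, $|\re(hc_\lambda)|\le4\re h+4|h(0)|$. By the mean value property,
\[
\int_{|z|>r}\re h(\phi)\,dA_\alpha=(1-r^2)^{\alpha+1}\re h(\phi(0)).
\]
Hence $L$ is \emph{jointly continuous} in $(\lambda,g,h,\phi)$ under locally uniform convergence, as long as $g$ stays bounded in $H^\infty$. If $h=\int h_\eta\,d\mu(\eta)+i\gamma$ with $\mu\ge0$ and $\gamma$ real, then
\begin{equation}\label{herg}
L_{\lambda,g}(h)=\int_\T R_{\lambda,g}\,d\mu+\gamma I_{\lambda,g}.
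\end{equation}

\begin{lem}\label{peak}
Let $\zeta\in\T$ and $f=(1-\bar\zeta\phi)^2g$. For $\eta=\zeta e^{it}$,
\begin{equation}\label{exp}
\Lambda_f(\eta)-\Lambda_f(\zeta)=2I_{\zeta,g}\sin t+|\eta-\zeta|^2R_{\zeta,g}(\eta).
\end{equation}
Thus $f$ peaks at $\zeta$ if and only if $I_{\zeta,g}=0$ and $R_{\zeta,g}<0$ on $\T$.
\end{lem}

\begin{proof}
For $\eta\ne\zeta$ we have $h_\eta(\zeta)=-i\cot(t/2)$ and
\[
h_\eta(w)-h_\zeta(w)=-|\eta-\zeta|^2\kappa(\bar\zeta w)\bigl(h_\eta(w)-h_\eta(\zeta)\bigr).
\]
Taking real parts and integrating gives \eqref{exp}. The last assertion follows from the continuity of $R_{\zeta,g}$.
\end{proof}

Fix $\lambda\in\D\setminus\{0\}$. Let $\mathcal F_\lambda$ be the compact set of pairs $(\zeta,h)\in\T\times\CC$ with $\kappa(\bar\zeta\lambda)h(\lambda)=1$. To such a pair we attach
\[
H(w)=-\kappa(\bar\zeta w)h(w),\quad D=(1-\bar\zeta w)^2(1+H),\quad \psi=\frac{(w-\lambda)H}{1+H}.
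\]

\begin{lem}\label{psi}
For $w\in\D$,
\begin{equation}\label{D}
|w-\lambda|\max\{|h(w)|,|1-\bar\zeta w|^2\}\le|1-\bar\lambda w|\,|D(w)| .
\end{equation}
Hence $(w-\lambda)/D$ and $\psi$ are analytic and depend continuously on $(\zeta,h)$, with $\psi(0)=0$ and $|\psi|\le|1-\bar\lambda w|$. Moreover,
\[
|\psi(\lambda)|\ge\tfrac14|\lambda|(1-|\lambda|),
\]
and $\psi'(0)\to1$ uniformly as $\lambda\to0$.
\end{lem}

\begin{proof}
Suppose first that $h$ is analytic on $\overline\D$ with $\re h>0$ there. On $\T$ we have $D=-\bar\zeta w(h+|1-\bar\zeta w|^2)$. So $D$ has exactly one zero in $\D$, and $|D|\ge\max\{|h|,|1-\bar\zeta w|^2\}$ on $\T$. The maximum principle gives \eqref{D}, with this zero in place of $\lambda$. In general, apply this to $h(rw)+1-r$ and let $r\to1$. Since $D(0)=1$ and $D(\lambda)=0$, the zero tends to $\lambda$ by Hurwitz's theorem.

The last two assertions follow from $|h'/h|\le2/(1-|w|^2)$ and the identities
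\[
1/\psi(\lambda)=H'(\lambda)/H(\lambda),\qquad \psi'(0)=(1-\bar\zeta\lambda)^2h(0)/h(\lambda).\qedhere
\]
\end{proof}

In the next proof, $\psi$ plays the role of the expansive multiplier in Shimorin's criterion \cite{Sh}. The difference is that $\psi$ may depend on the vector.

\begin{prop}\label{suff}
If $\phi$ satisfies condition \textup{(iii)} of Theorem~\ref{crit}, then the Beurling-type theorem holds for $T$.
\end{prop}

\begin{proof}
\emph{Step 1. Choice of the multiplier.}
We claim that for each $\lambda\in\D\setminus\{0\}$ and $F\in A^2_\alpha$ some pair in $\mathcal F_\lambda$ satisfies
\begin{equation}\label{key}
\|\psi(\phi)F\|_\alpha^2\le\re\langle\psi(\phi)F,(\phi-\lambda)F\rangle .
\end{equation}
By compactness and density we may assume $F\in H^\infty$.

Fix $0<\delta<1$ and consider the compact convex set
\[
\mathcal K=[-1,1]\times\{p\in\CC:p(\lambda)=1\}.
\]
For $(\gamma,p)\in\mathcal K$ put $h_0=(1-|\gamma|)p+i\gamma$. Since $\kappa$ is starlike, there are unique $\zeta\in\T$ and $\tau>0$ such that $h=\tau(h_0+\delta)$ satisfies $(\zeta,h)\in\mathcal F_\lambda$. They depend continuously on $(\gamma,p)$, and $\tau$ lies between two positive constants depending only on $\lambda$. Set $g=(\phi-\lambda)F/D(\phi)$. By \eqref{D}, $\tau\delta|g|\le2|F|$.

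Assign to $(\gamma,p)$ the set of points $(\gamma',p')\in\mathcal K$ that maximize $\gamma'I_{\zeta,g}+L_{\zeta,g}(p')$. This correspondence has closed graph and nonempty convex values. By the Kakutani--Fan--Glicksberg theorem \cite{Fan,Gl}, it has a fixed point.

At a fixed point $L_{\zeta,g}(h_0)\ge0$. Indeed, if $I_{\zeta,g}\ne0$, then $\gamma$ is its sign and $L_{\zeta,g}(h_0)=|I_{\zeta,g}|$. If $I_{\zeta,g}=0$, then (iii) and Lemma~\ref{peak} give $\eta$ with $R_{\zeta,g}(\eta)\ge0$. Testing with $p'=(h_\eta-i\im h_\eta(\lambda))/\re h_\eta(\lambda)$ shows that $L_{\zeta,g}(p)\ge0$.

Consequently,
\begin{align*}
\re\langle\psi(\phi)F,(\phi-\lambda)F\rangle-\|\psi(\phi)F\|_\alpha^2
&=L_{\zeta,g}(h)\ge\tau\delta L_{\zeta,g}(1)\\
&\ge-\int_\D\tau\delta|1-\bar\zeta\phi|^2|g|^2dA_\alpha .
\end{align*}
By \eqref{D}, the last integrand is at most $4|F|^2\min\{1,\tau\delta(1-|\phi|)^{-2}\}$. Letting $\delta\to0$ along a sequence on which $(\zeta,h)$ converges proves \eqref{key}.

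\medskip\noindent
\emph{Step 2. An estimate at $\lambda=0$.}
Write $\psi=\psi'(0)w+w^2\psi_2$. Then $|\psi|\le2|w|$ and $|\psi_2|\le4$, so \eqref{key} gives
\[
\re\bigl[\bar\lambda\psi'(0)\langle TF,F\rangle\bigr]\le6\|TF\|_\alpha^2 .
\]
Fix $|\lambda|$ so small that $|\psi'(0)-1|\le\frac12$, and give $\lambda$ the argument of $\langle TF,F\rangle$. We obtain $|\langle TF,F\rangle|\le C\|TF\|_\alpha^2$. By polarization,
\begin{equation}\label{zero}
|\langle TG,F\rangle|\le 2C\|TG\|_\alpha\|TF\|_\alpha,\qquad F,G\in A^2_\alpha .
\end{equation}

\medskip\noindent
\emph{Step 3. The quotient operator.}
Let $\M$ be a closed invariant subspace, $\E=\M\ominus T\M$ and $\mathcal N=[\E]_T$. Let $A$ be the contraction induced by $T$ on $\M/\mathcal N$, and let $\dot F$ be the class of $F\in\M$. For $e\in\E$ put $x=e+(T-\lambda)F$. We claim that
\begin{equation}\label{res}
\|\dot F\|\le C_\lambda\|x\|_\alpha,\qquad
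C_0=2C,\quad C_\lambda=\frac{16}{|\lambda|(1-|\lambda|)}\ \ (\lambda\ne0).
\end{equation}
If $\lambda=0$, then \eqref{zero} bounds the projection of $F$ onto $\overline{T\M}$ by $2C\|TF\|_\alpha\le2C\|x\|_\alpha$, and the rest of $F$ lies in $\E$.

If $\lambda\ne0$, take $\psi$ as in \eqref{key}. Since $\psi(\phi)F\perp e$, we get $\|\psi(\phi)F\|_\alpha\le\|x\|_\alpha$. The function $\chi=(\psi-\psi(\lambda))/(w-\lambda)$ satisfies $\|\chi\|_\infty\le3$, and
\[
\psi(\lambda)F=\psi(\phi)F-\chi(\phi)x+\chi(\phi)e .
\]
As $\chi(\phi)e\in\mathcal N$, Lemma~\ref{psi} gives \eqref{res}.

The vectors $e+(T-\lambda)n$ with $e\in\E$ and $n\in\mathcal N$ are dense in $\mathcal N$. Applying \eqref{res} to $F+n$ and taking the infimum yields
\[
\|\dot F\|\le C_\lambda\|(A-\lambda)\dot F\|,\qquad\lambda\in\D .
\]
Since $\E+T\M$ is dense in $\M$, the operator $A$ has dense range and is therefore invertible. Every boundary point of the spectrum is an approximate eigenvalue, so $A-\lambda$ is invertible throughout $\D$. By Theorem~\ref{GK}, $A$ is similar to a unitary operator. But $A^n\to0$ strongly, so $\M=\mathcal N$.
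\end{proof}

For the converse, call $\phi$ \emph{full} if each point of $\D$ lies inside a Jordan curve contained in $\phi(\D)$. By Frostman's theorem, an inner function omits only a set of capacity zero. Its range thus contains almost every circle $|w|=r$, so it is full. The same theorem and the change of variables in the Littlewood--Paley identity (see \cite{Sha}) give a second fact. For inner $\phi$ and $u\in\Hol(\D)$, we have $u\circ\phi\in H^2$ if and only if $u\in H^2$, and then
\begin{equation}\label{inner}
\|u\circ\phi\|_{H^2}^2=\int_\T|u(\eta)|^2P(\phi(0),\eta)\,dm(\eta).
\end{equation}

\begin{lem}\label{cyc}
Let $\phi$ be full and $F\in H^\infty\setminus\{0\}$.

\textup{(a)} If $F_N\to F$ locally uniformly, $u_N\in\Hol(\D)$, and $u_N(\phi)F_N$ is bounded in $A^2_\alpha$, then $(u_N)$ is a normal family.

\textup{(b)} Each element of $[F]_T$ has the form $u(\phi)F$ with $u\in\Hol(\D)$. Let $u_F(\phi)F$ be the element of least norm with $u(0)=1$. If $[F]_T$ has the wandering subspace property, then $u_F$ has no zero in $\D$.
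\end{lem}

\begin{proof}
In (a), the functions $u_N(\phi)$ are eventually bounded on each circle $|z|=r$ that avoids the zeros of $F$. Hence $(u_N)$ is bounded on compact subsets of $\phi(\D)$. By fullness and the maximum principle, it is bounded on compact subsets of $\D$.

The same argument shows that $p(\phi)F\mapsto p$, defined for polynomials $p$, extends continuously to a map $[F]_T\to\Hol(\D)$. The closure of $T[F]_T$ is the hyperplane $u(0)=0$, so $u_F(\phi)F$ spans the wandering subspace. If this vector generates $[F]_T$, then $1$ is a locally uniform limit of multiples of $u_F$.
\end{proof}

\begin{prop}\label{nec}
Let $\phi$ be inner, and suppose that $(1-\bar\zeta\phi)^2g$ peaks at $\zeta$ for some $g\in H^\infty$. Then $[F]_T$ fails the wandering subspace property for some $F\in H^\infty$.
\end{prop}

\begin{proof}
\emph{Step 1. A limiting norm.}
Let $\lambda=r\zeta$ with $r<1$ close to $1$. By Lemma~\ref{peak} and continuity, $R_{\lambda,g}<0$ on $\T$. By \eqref{c}, $I_{\lambda,g}=rI_{\zeta,g}=0$. The function $W(\eta)=-R_{\lambda,g}(\eta)/|\eta-\lambda|^2$ is positive and continuous, so
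\[
\|u\|_*^2=\|u(\phi)g\|_\alpha^2+\int_\T|u|^2W\,dm
\]
is an equivalent norm on $H^2$. For a polynomial $u$, formula \eqref{herg} and linearity give
\[
\re\langle wu,(w-\lambda)(1-\bar\lambda w)\rangle_*
=\int_\T R_{\lambda,g}\re u\,dm-\int_\T R_{\lambda,g}\re u\,dm=0 .
\]
The same holds for $iu$. Hence $u_*=(1-w/\lambda)(1-\bar\lambda w)$ is the unique minimizer of $\|u\|_*$ subject to $u(0)=1$.

\medskip\noindent
\emph{Step 2. Approximation by cyclic subspaces.}
Let $v$ be outer with $|v|^2=W/P(\phi(0),\cdot)$ on $\T$, so that $v,1/v\in H^\infty$. Put
\[
e_N=z^N/\|z^N\|_\alpha,\qquad F_N=g+e_Nv(\phi),\qquad u_N=u_{F_N}.
\]
For $G\in H^\infty$, the sequence $e_NG$ tends weakly to $0$ and $\|e_NG\|_\alpha\to\|G\|_{H^2}$. By \eqref{inner},
\[
\|u_N(\phi)F_N\|_\alpha\le\|u_*(\phi)F_N\|_\alpha\longrightarrow\|u_*\|_* .
\]
By Lemma~\ref{cyc}(a), we may assume that $u_N\to u$ locally uniformly.

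Fix $\delta,\rho\in(0,1)$. On the annulus where $\delta|e_N|\ge\|g\|_\infty\|1/v\|_\infty$ we have $|F_N|\ge(1-\delta)|e_Nv(\phi)|$. For large $N$ this annulus lies in $|z|>\rho$ and carries mass $1-o(1)$ of $|e_N|^2dA_\alpha$. Since integral means increase with the radius,
\[
\int_{|z|\le\rho}|u(\phi)g|^2dA_\alpha+(1-\delta)^2\int_\T|(uv)(\phi(\rho\xi))|^2dm(\xi)\le\|u_*\|_*^2 .
\]
Let $\rho\to1$ and $\delta\to0$. Then $u\in H^2$ and $\|u\|_*\le\|u_*\|_*$, so $u=u_*$. By Hurwitz's theorem, $u_N$ has a zero near $\lambda$ for large $N$. Now apply Lemma~\ref{cyc}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Clearly (i) implies (ii). Proposition~\ref{nec} shows that (ii) implies (iii), and Proposition~\ref{suff} shows that (iii) implies (i).
\end{proof}

\begin{cor}\label{cert}
Suppose that for each $\zeta\in\T$ there is $h\in\CC$ with $\re h>0$ such that, at the exponent $\alpha_0$,
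\[
L_{\zeta,g}(h)\ge0\qquad\text{for all }g\in(\zeta-\phi)^2\mathbb C[z].
\]
Then the Beurling-type theorem holds for $M_\phi$ on $A^2_\alpha$ whenever $-1<\alpha\le\alpha_0$.
\end{cor}

\begin{proof}
The inequality extends to all $g\in H^\infty$ by bounded pointwise approximation, using the factors $(\zeta-\phi)^2/(\zeta-r\phi)^2$. It passes to $\alpha<\alpha_0$ because $(1-|z|^2)^{\alpha-\alpha_0}=\sum d_n|z^n|^2$ with $d_n\ge0$. A peak at $\zeta$ would give $L_{\zeta,g}(h)<0$ by \eqref{herg} and Lemma~\ref{peak}. So Proposition~\ref{suff} applies.
\end{proof}

\section{The positive range: a Schwarzian identity}\label{s3}

We apply Corollary~\ref{cert} with $\alpha_0=1$ and $h=h_\zeta$. For functions on $\T$, primes denote derivatives with respect to the argument. For $\xi\in\T$ and $\gamma\in\mathbb R$, put $\omega(z)=\frac12[\xi+z+i\gamma(\xi-z)]$ and
\begin{align*}
\ell_f(\xi)&=\int_\D P(z,\xi)|f|^2dA_1,\\
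\DD_{\xi,\gamma}(f)&=\int_\D(1-|z|^2)^2P(z,\xi)^2\,|\omega f'+3\omega'f|^2dA .
\end{align*}

\begin{lem}\label{sos}
If $f$ is analytic on $\overline\D$, then at the point $\xi$,
\begin{equation}\label{id}
\ell_f''+3\gamma\ell_f'+\tfrac12(3\gamma^2-1)\ell_f+2|f|^2=\DD_{\xi,\gamma}(f).
\end{equation}
Moreover, with $C$ uniform for $\gamma$ in a bounded set,
\begin{equation}\label{tail}
\int_\D\frac{P(z,\xi)}{|\xi-z|}|f|^2dA_1\le C\bigl(\DD_{\xi,\gamma}(f)+\ell_f(\xi)\bigr).
\end{equation}
\end{lem}

\begin{proof}
The Fourier coefficients of $\ell_f$ decay geometrically, so $\ell_f$ is smooth. Take $\xi=1$ and $u=h_1(z)$. Use the coordinate $v=u+i\gamma=x+iy=re^{i\vartheta}$ in the right half-plane, and regard $F=\omega^3f$ as a function of $v$. It is analytic at $\infty$ and is $O(r^3)$ at $0$. A change of variables gives
\[
|f|^2dA_1=32xr^{-6}|F|^2dA(v),\qquad
\DD_{1,\gamma}(f)=16\int\cos^4\vartheta\,|F'|^2dA(v).
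\]

For $f=1$, both sides of \eqref{id} equal $\frac32(1+\gamma^2)$; here we use $\int P(z,\xi)^2dm(\xi)=(1+|z|^2)/(1-|z|^2)$.

Suppose next that $f(1)=0$. The first two angular derivatives of $P(z,\xi)$ at $\xi=1$ are $\frac12\im u^2$ and $\frac12\re(u-u^3)$. We may differentiate under the integral: replace $P(z,\xi)$ by $P(\rho z,\xi)$, let $\rho\to1$, and note that $|1-z|^{-2}$ is $dA_1$-integrable. The left side of \eqref{id} becomes
\[
-\tfrac12\int_\D\re(v^3)|f|^2dA_1=16\int\frac{x^2(3y^2-x^2)}{r^6}|F|^2dA(v).
\]
The last fraction equals $\partial\bar\partial\cos^4\vartheta$, so Green's formula gives \eqref{id}. The boundary terms vanish because $\cos^4\vartheta$ is independent of $r$ and vanishes to fourth order on the axis. This computation remains valid in polarized form when only one of the two functions vanishes at $1$. Writing $f=f(1)+(f-f(1))$ proves \eqref{id} in general.

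For \eqref{tail}, note that $2|1-z|^{-1}\le r+1+|\gamma|$ and $\ell_f(1)=32\int r^{-4}\cos^2\vartheta|F|^2dA$. It therefore suffices to bound $J=\int r^{-3}\cos^2\vartheta|F|^2dA$. The vector field
\[
X=x^3r^{-5}\,\mathbf e_x-5r^{-2}\cos^4\vartheta\,\mathbf e_r
\]
has divergence $3r^{-3}\cos^2\vartheta$, and $|X|\le6r^{-2}\cos^3\vartheta$. Integration by parts and the Cauchy--Schwarz inequality give
\[
3J\le12\int r^{-2}\cos^3\vartheta|F||F'|\,dA\le C\bigl(\DD_{1,\gamma}(f)\,\ell_f(1)\bigr)^{1/2}.\qedhere
\]
\end{proof}

Let $B$ be a nonconstant finite Blaschke product. On $\T$ put
\[
q=|B'|,\qquad \Sc=\frac{q''}q-\frac32\Bigl(\frac{q'}q\Bigr)^2-\frac12 .
\]
Thus $\Sc+\frac12$ is the Schwarzian derivative of $\arg B$. Write $\DD_\xi$ for $\DD_{\xi,\gamma}$ with $\gamma=-q'(\xi)/q(\xi)$. Then \eqref{id} reads
\begin{equation}\label{schw}
\bigl(q^{-1}(\ell_f/q)'\bigr)'=q^{-2}\bigl(\DD_\xi(f)-\Sc\ell_f-2|f|^2\bigr).
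\end{equation}
The Clark measure $\sigma_{k,\zeta}=\sum_{B(\xi)^k=\zeta}\delta_\xi/(kq(\xi))$ has Poisson integral $P(B(z)^k,\zeta)$. Hence, for $\phi=B^k$, we have $\Lambda_f(\zeta)=\int\ell_f\,d\sigma_{k,\zeta}$. Let $f=(1-\bar\zeta B^k)^2g$ with $g$ analytic on $\overline\D$. Since $f$ vanishes on the support of $\sigma_{k,\zeta}$, formulas \eqref{exp} and \eqref{schw} give
\begin{equation}\label{second}
2L_{\zeta,g}(h_\zeta)=\Lambda_f''(\zeta)=k^{-2}\int_\T q^{-2}\bigl(\DD_\xi(f)-\Sc\ell_f\bigr)\,d\sigma_{k,\zeta}.
\end{equation}

\begin{prop}\label{neg}
If $\Sc\le0$ on $\T$, then the Beurling-type theorem holds for $M_B^k$ for all $k\ge1$ and $-1<\alpha\le1$. This is the case if all zeros of $B$ satisfy $|a_j|\le2-\sqrt3$.
\end{prop}

\begin{proof}
The first assertion follows from \eqref{second} and Corollary~\ref{cert}. For the second, $q(\xi)=\sum_jP(a_j,\xi)$, so
\[
q\Sc\le q''-\tfrac12q=-\tfrac12\sum_j\re h_\xi(a_j)^3 .
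\]
This is at most $0$, because $|\arg h_\xi(a_j)|\le2\arctan|a_j|\le\pi/6$.
\end{proof}

When $\Sc$ changes sign, the term $2|f|^2$ in \eqref{schw} still gives positivity for large $k$.

\begin{prop}\label{high}
For all sufficiently large $k$, the integral in \eqref{second} is nonnegative for every $\zeta\in\T$ and every $f$ analytic on $\overline\D$.
\end{prop}

\begin{proof}
Otherwise, along a sequence $k\to\infty$, there are $\sigma_k=\sigma_{k,\zeta_k}$ and $f_k$ for which the integral is negative. Normalize so that $\int\ell_{f_k}d\sigma_k=1$. Then $\int\DD_\xi(f_k)\,d\sigma_k\le C$. All constants below depend only on $B$.

\medskip\noindent
\emph{Step 1. Compactness.}
The masses of the atoms of $\sigma_k$, and the gaps between them, are comparable to $1/k$. Put $d=1-|z|+1/k$. For a suitable constant $C_1$, the atoms within distance $C_1d$ of $z$ contribute at least $c(1-|z|)/d$ to the Poisson integral $P[\sigma_k](z)$. The others contribute at most $C(1-|z|)/d$. Therefore
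\[
P[\sigma_k](z)\le Cd\int_\T\frac{P(z,\xi)}{|\xi-z|}\,d\sigma_k(\xi),
\]
and \eqref{tail} yields
\begin{equation}\label{tight}
\int_{|z|>\rho}P[\sigma_k]\,|f_k|^2dA_1\le C(1-\rho+1/k).
\end{equation}
Since $B^k\to0$, we have $P[\sigma_k]\to1$ locally uniformly, and so $\sigma_k\to m$ weak-star. Passing to a subsequence, $f_k\to f$ locally uniformly. By \eqref{tight}, $\|f\|_1=1$ and
\[
\int q^{-2}\Sc\ell_{f_k}d\sigma_k\longrightarrow\int q^{-2}\Sc\ell_f\,dm .
\]
Restricting the integrals that define $\DD_\xi$ to $|z|\le\rho$, and then letting $\rho\to1$, we obtain
\begin{equation}\label{lim}
\int_\T q^{-2}\DD_\xi(f)\,dm\le\int_\T q^{-2}\Sc\ell_f\,dm<\infty .
\end{equation}

\medskip\noindent
\emph{Step 2. The limiting form is positive.}
If $|z|$ is near $1$ and $|\xi-z|\le2(1-|z|)$, then $|\omega(z)|\ge\frac12$ and $(1-|z|^2)P(z,\xi)\ge\frac14$. These $\xi$ form an arc of length comparable to $1-|z|$. Hence \eqref{lim} implies $\int(1-|z|)|f'|^2dA<\infty$, that is, $f\in H^2$.

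For a polynomial $G$, integrating \eqref{schw} over $\T$ gives
\[
\int_\T q^{-2}\DD_\xi(G)\,dm=\int_\T q^{-2}\Sc\ell_G\,dm+2\int_\T q^{-2}|G|^2dm .
\]
The right side is a bounded form on $H^2$. By Fatou's lemma so is the nonnegative form on the left, and the identity extends to all $G\in H^2$. Taking $G=f\ne0$ contradicts \eqref{lim}.
\end{proof}

\section{The negative range}\label{s4}

We first reduce to inner symbols. Reductions of this kind are in \cite{KLS} for $H^2$ and in \cite{CDS} for $A^2_0$.

\begin{prop}\label{red}
Let $\alpha>-1$, and suppose that the Beurling-type theorem holds for $M_\phi$, where $\phi\in H^\infty$ is nonconstant. Then $\phi=\Phi\circ\theta$, where $\Phi$ is univalent, $\theta$ is inner, and the theorem holds for $M_\theta$.
\end{prop}

\begin{proof}
Let $\Omega$ be the union of the interiors of all Jordan curves in $\phi(\D)$. It is a bounded simply connected domain containing $\phi(\D)$. Choose a conformal map $\Phi:\D\to\Omega$, with $\Phi(0)=0$ if $0\in\Omega$. Then $\theta=\Phi^{-1}\circ\phi$ is full.

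A univalent function has no singular inner factor \cite[Theorem 3.17]{Du}. Also, if $o\in H^\infty$ is outer, then $1$ is a bounded pointwise limit of functions in $oH^\infty$. If $0\notin\Omega$, then $\Phi$ is outer and $M_\phi$ has dense range, contrary to the hypothesis. So $\Phi/z$ is outer. Every closed $M_\theta$-invariant subspace $\M$ is then $M_\phi$-invariant, with $\overline{\phi\M}=\overline{\theta\M}$. Since $[\E]_{M_\phi}\subset[\E]_{M_\theta}$, the theorem holds for $M_\theta$.

Suppose that $\theta$ is not inner. Then it has a nontangential limit $c$ with $0<|c|<1$ at some $\xi\in\T$. Let $a_N\to\xi$ radially, and let $j_N$ be the normalized reproducing kernel at $a_N$. Then $j_N\to0$ locally uniformly, and
\[
\|(\theta-c)j_N\|_\alpha=\|\theta\circ\varphi_{a_N}-c\|_\alpha\longrightarrow0 .
\]
Choose $t_N\to\infty$ so slowly that both limits persist for $t_Nj_N$. Put $F_N=1+t_Nj_N$, and let $u_N=u_{F_N}$ be given by Lemma~\ref{cyc} for $\theta$. Comparison with $1-w/c$ shows that $\|u_N(\theta)F_N\|_\alpha\le C$. Evaluating at $a_N$ gives $|u_N(\theta(a_N))|\le C/t_N$.

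By Lemma~\ref{cyc}(a), a subsequence of $(u_N)$ converges to some $u$ with $u(0)=1$ and $u(c)=0$. By Hurwitz's theorem some $u_N$ has a zero, which contradicts Lemma~\ref{cyc}(b).
\end{proof}

\begin{prop}\label{fail}
If $\alpha>1$, then every nonconstant inner function $\phi$ violates condition \textup{(iii)} of Theorem~\ref{crit}.
\end{prop}

\begin{proof}
After a change of variable, assume $c=\phi(0)\ne0$. For $g=(1-r\bar\zeta\phi)^{-2}$ with $0<r<1$, formula \eqref{c} gives
\[
L_{\zeta,g}(h)=-\re\int_\D\kappa(\bar\zeta\phi)h(\phi)\Bigl|\frac{1-\bar\zeta\phi}{1-r\bar\zeta\phi}\Bigr|^4dA_\alpha .
\]
Choose $3<p<\alpha+2$; this is where $\alpha>1$ is used. By Littlewood's subordination theorem,
\[
\sup_{\eta\in\T}\int_\D|\eta-\phi|^{-p}dA_\alpha<\infty .
\]
By H\"older's inequality, the analytic functions $\kappa(\bar\zeta\phi)$ and $\kappa(\bar\zeta\phi)h_\eta(\phi)$ are bounded in $L^{p/3}(dA_\alpha)$, hence uniformly integrable. The last factor in the integral is at most $16$ and tends to $1$ locally uniformly. By the mean value property, as $r\to1$,
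\[
R_{\zeta,g}(\eta)\to-\re\bigl[\kappa(\bar\zeta c)h_\eta(c)\bigr],\qquad I_{\zeta,g}\to\im\kappa(\bar\zeta c),
\]
uniformly in $\zeta$ and $\eta$.

At $\zeta_0=c/|c|$ the first limit equals $-\kappa(|c|)P(c,\eta)<0$, and the second changes sign. Fix a small closed arc around $\zeta_0$. For $r$ near $1$, we have $R_{\zeta,g}<0$ on $\T$ for all $\zeta$ in this arc, and $I_{\zeta,g}$ has opposite signs at its ends. So $I_{\zeta,g}=0$ for some $\zeta$ in the arc, and Lemma~\ref{peak} gives a peak.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) follows from Propositions~\ref{red} and~\ref{fail} and Theorem~\ref{crit}. It also gives the necessity in (b). Sufficiency for large $k$ follows from \eqref{second}, Proposition~\ref{high} and Corollary~\ref{cert}. For the last assertion, move the center of the pseudohyperbolic disk to $0$ and apply Proposition~\ref{neg}.
\end{proof}

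\section{Sharp thresholds for finite Blaschke multipliers}\label{s5}

For the negative assertions of Theorem~\ref{sharp} we use the construction of \cite[Section 4]{XY}. Let $\E_k=[1]_{M_z^k}$ and
\[
K_k(t)=\sum_{j\ge0}\frac{t^j}{\|z^{kj}\|_\alpha^2}.
\]
The space $\E_k\ominus B_{k,a}\E_k$ is spanned by $K_k(\bar az^k)$. Hence the Beurling-type theorem fails for $M_{B_{k,a}}$ whenever $K_k$ has a zero in $|t|<|a|$. We shall see that for $\alpha=0$ this is the only obstruction.

\begin{lem}\label{form}
Let $s,\rho>0$ with $\beta:=\rho+2s\ge1$, and let $y_0\in\mathbb R$. Put $U=(1+w)/(1-w)$ and $V=U-iy_0$. If $G$ is analytic on $\overline\D$ and vanishes to order at least four at $1$, then
\[
Q:=\re\int_\D(\rho-V)(\rho+V)^2|G|^2|w|^{2s-2}dA(w)\ge0 .
\]
\end{lem}

\begin{proof}
Write $G=\sum G_nw^n$ and $\Psi=\sum G_nw^n/(n+s)$, so that $(w^s\Psi)'=w^{s-1}G$. Comparing Taylor coefficients gives
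\[
Q=\re\int_\T(\rho-V)(\rho+V)^2G\,\overline\Psi\,dm .
\]
By homogeneity and continuity we may assume $\Psi(1)=1$. Then $\Psi=w^{-s}+O((w-1)^5)$ near $w=1$.

From now on we use $U$ as the variable, and primes denote $d/dU$. Put $\Xi=(V+\rho)\Psi=V+\beta+Z$. Expanding $w^{-s}=\exp(2s\operatorname{artanh}(1/U))$ at infinity gives $Z=A_1/V+A_2/V^2+O(V^{-3})$, where
\[
\re A_1=2s(s+\rho),\qquad \re A_2=2s\bigl(\tfrac13-y_0^2+\tfrac23s^2+s\rho\bigr).
\]
Let $p=2s/(1-U^2)$. On the axis $U=iY$ we have $\overline V=-V$, $p>0$ and $G\,dm=(p\Psi-\Psi')\,dY/2\pi$. Therefore
\begin{align*}
Q&=\frac1{2\pi}\int_{\mathbb R}\Bigl\{-\re\bigl[(V+\rho)\Xi'\overline\Xi\bigr]+(1+\rho p)|\Xi|^2\Bigr\}dY\\
&=\frac1{2\pi}\int_{\mathbb R}\re\mathcal A\,dY
+\frac1{2\pi}\int_{\mathbb R}\Bigl\{-\re\bigl[(V+\rho)Z'\overline Z\bigr]+(1+\rho p)|Z|^2\Bigr\}dY,
\end{align*}
where
\[
\mathcal A=-(V+\rho)(\beta-V)(1+Z')-(\rho-V)Z+(1+\rho p)(\beta-V)(\beta+V+2Z).
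\]

Consider the second term. Integration by parts gives $-\int\re(VZ'\overline Z)\,dY=\frac12\int|Z|^2dY$. The Paley--Wiener theorem gives $-\re\int Z'\overline Z\,dY\ge0$. Subharmonicity gives $\frac1{2\pi}\int p|Z|^2dY\ge s|Z_1|^2$, where $Z_1$ is the value of $Z$ at $U=1$. So the second term is at least $\rho s|Z_1|^2$.

The only pole of $\mathcal A$ in the closed right half-plane is at $U=1$. Its residue is $-\rho sb(2\beta-b+2Z_1)$, where $b=\beta-1+iy_0$. The polynomial part of $\mathcal A$ at infinity is imaginary on the axis, since $\re\mathcal A=O(Y^{-2})$ there. The coefficient of $1/V$ at infinity is
\[
a_{-1}=(\rho+6s)A_1-3A_2-4i\rho sy_0,\qquad \re a_{-1}=2s(\beta^2-1+3y_0^2).
\]
By the residue theorem, the first term equals $\re(\frac12a_{-1}-\operatorname{Res}_{U=1}\mathcal A)$. Altogether,
\begin{align*}
Q&\ge s(\beta^2-1+3y_0^2)+\rho s\bigl(\beta^2-1+y_0^2+2\re(bZ_1)+|Z_1|^2\bigr)\\
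&\ge s(\beta^2-1+3y_0^2)+2\rho s(\beta-1)\ge0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(a) For $\alpha=0$ we have $K_k(t)=(1+(k-1)t)/(1-t)^2$. So the theorem fails if $(k-1)|a|>1$.

Suppose $(k-1)|a|\le1$. We apply Corollary~\ref{cert} with $\alpha_0=0$ and $h(w)=1/(1-\bar\zeta w)$. Write $w=z^k$ and $\phi=B_{k,a}$. Rotate the variable so that $\phi=\zeta$ at $w=1$, which does not change $|a|$. With $U(a)=\rho+iy_0$ and $V$ as in Lemma~\ref{form}, we have $\bar\zeta\phi=(V-\rho)/(V+\rho)$. Hence
\[
-\kappa(\bar\zeta\phi)h(\phi)=\frac{(\rho-V)(\rho+V)^2}{8\rho^3},\qquad
\rho\ge\frac{1-|a|}{1+|a|}\ge1-\frac2k .
\]
For $g\in(\zeta-\phi)^2\mathbb C[z]$, write $(1-\bar\zeta\phi)^2g=\sum_{j=1}^kz^{j-1}G^{[j]}(z^k)$. By orthogonality, $8k\rho^3L_{\zeta,g}(h)$ is the sum of the forms $Q$ for $G=G^{[j]}$ and $s=j/k$. Each is nonnegative by Lemma~\ref{form}. Thus the theorem holds, in fact for all $-1<\alpha\le0$.

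\medskip
(b) Moving the critical point to $0$ turns any Blaschke product of degree two into a unimodular multiple of some $B_{2,a}$. So the case $\alpha\le0$ has just been proved. For $\alpha>0$, the function $2K_2(t)=(1-\sqrt t)^{-\alpha-2}+(1+\sqrt t)^{-\alpha-2}$ vanishes at $t=-\tan^2\frac\pi{2\alpha+4}\in(-1,0)$. Hence $B_{2,a}$ fails for $|a|$ near $1$.

\medskip
(c) Let $\phi=B$ have degree $n$, and take $h=1$. Since
\[
2\re c_\zeta(w)=(1+|w|^2)|\zeta-w|^2-(1-|w|^2)^2,
\]
Corollary~\ref{cert} applies once we know that, for all $G\in H^\infty$,
\begin{equation}\label{carl}
\int_\D\nu|G|^2dA_\alpha\le\|G\|_\alpha^2,\qquad\text{where }\ \nu=\frac{(1-|B|^2)^2}{|\zeta-B|^2}.
\end{equation}
We have $\nu\le4\cos^2(\arg h_\zeta(B))$. The bounded harmonic function $\arg h_\zeta(B)$ equals $\pm\pi/2$ on each of the $2n$ arcs cut out by the solutions of $B=\pm\zeta$. Let $d(\xi)$ be the distance from $\xi$ to these solutions. The Poisson formula gives $\nu(r\xi)\le C\min\{1,(1-r)^2/d(\xi)^2\}$, and so
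\[
\int_\T\nu(r\xi)\,dm(\xi)\le C\min\{1,n(1-r)\}.
\]
The same holds for each $B\circ\varphi_a$. Consequently the Green potential
\[
\Gamma(a)=\int_\D\log\frac1{|z|^2}\,\frac{\nu(\varphi_a(z))}{(1-|z|^2)^2}\,dA(z)
\]
satisfies $0\le\Gamma\le N:=C\log(2n)$ and $\partial\bar\partial\Gamma=-\nu/(1-|z|^2)^2$.

We now use Uchiyama's device for Carleson measures. The function $u=e^{-\Gamma/N}|G|^2$ satisfies
\[
0\le u\le|G|^2,\qquad \partial\bar\partial u\ge\frac{\nu|G|^2}{eN(1-|z|^2)^2}.
\]
Apply Green's formula on the disks $|z|<r$ and integrate in $r$. This gives
\[
\|G\|_\alpha^2\ge\int_\D\partial\bar\partial u\int_{|z|^2}^1(1-x)^{\alpha+1}\frac{dx}x\,dA
\ge\frac{\int_\D\nu|G|^2dA_\alpha}{eN(\alpha+1)(\alpha+2)} .
\]
So \eqref{carl} holds when $(\alpha+1)\log(2n)$ is small enough.

For the converse we may assume $\alpha\le1$, by Theorem~\ref{main}(a). We make the argument of \cite[Section 4]{XY} quantitative. Put
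\[
x=\|z^n\|_\alpha^2=\prod_{j=1}^n\Bigl(1+\frac{\alpha+1}j\Bigr)^{-1}\le(2n)^{-(\alpha+1)/6}.
\]
If $(\alpha+1)\log(2n)\ge21$, then $x\le1/32$. Since $x/\|z^{nj}\|_\alpha^2\le j^{\alpha+1}\le j^2$,
\[
K_n(-2x)\le-1+4x\sum_{j\ge2}j^2(2x)^{j-2}<0 .
\]
As $K_n(0)=1$, the function $K_n$ has a zero in $(-2x,0)$. Hence the theorem fails for $B_{n,1/2}$.
\end{proof}

We close with a symbol of infinite degree that attains the full range.

\begin{example}
For $t>0$, the singular inner function $S=\exp(-t\frac{1+z}{1-z})$ is the locally uniform limit of $\varphi_{1-t/k}^{\,k}$. For these symbols, \eqref{second} and a change of variable give $L_{\zeta,g}(h_\zeta)\ge0$ for all $g\in H^\infty$ at $\alpha=1$. By the continuity of $L$ in $\phi$, the same holds for $S$. Corollary~\ref{cert} and Theorem~\ref{main}(a) show that the Beurling-type theorem holds for $M_S$ on $A^2_\alpha$ if and only if $-1<\alpha\le1$.
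\end{example}

\begin{remark}
Theorem~\ref{crit} is exact, but we have not reduced it to an explicit condition on the zeros of a general finite Blaschke product. The proof of Proposition~\ref{high} gives no value for $k_0(B)$. We also do not know whether, for every inner symbol, the admissible exponents $\alpha$ form an interval.
\end{remark}

\end{document}
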